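# The μ-Calculus Alternation Hierarchy Collapses over Structures without Tall Towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutierrez, Klaedtke and Lange proved that the μ-calculus collapses to its alternation-free fragment over acyclic graphs with bounded bottlenecks, and they asked which classes of graphs admit such a collapse. We assign a rank to classes of directed graphs and show that alternation depth $2r+1$ suffices over every class of rank $r$. Rank $0$ covers their theorem and the later collapse over trees of bounded Cantor–Bendixson rank. It is also necessary for the alternation-free collapse, if the collapse is to survive subdividing edges, boundedly duplicating vertices, and taking subgraphs. In this sense, a class of finite graphs admits the alternation-free collapse iff it excludes long chains of cycles, and it admits a collapse to some fixed level iff its cycle rank is bounded. Over the finite graphs of cycle rank at most $r$, the hierarchy ends exactly at depth $2r+1$. Over finite outerplanar graphs it is strict.

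## 1 Introduction

The modal μ-calculus owes much of its expressive power to the nesting of mutually dependent least and greatest fixpoints. Bradfield [5] showed that no bound on this alternation suffices for all properties. The hierarchy remains infinite over binary trees [2] and over finite planar graphs [7].

Over other classes the hierarchy is finite. Alternation can be removed altogether over finite acyclic graphs [20], infinite words [15], and transitive graphs [1]. Gutierrez, Klaedtke and Lange [12] unified the first two results. They proved the collapse over bottlenecked directed acyclic graphs (BDAGs) of bounded width, and hence over nested words and over finite graphs with bounded feedback vertex sets. They left open a characterization of the classes with this behavior.

The closest later work is by Lehtinen and Lhote [19]. They obtain the alternation-free collapse over trees of bounded finite Cantor–Bendixson rank. They also show that three priorities suffice over thin trees, as was known for ordered trees [4], and that two do not. For finite graphs with strongly connected components of bounded size, D'Agostino and Lenzi [6] proved a collapse to the second level and showed that alternation cannot be removed.

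This paper gives a collapse theorem for all finite levels, together with converses. The obstruction to a collapse is a *tower*: a sequence of disjoint regions, in each of which a walk can either stay forever or descend to the next region. The *rank* of a class measures how deeply tall towers can be nested. Our results are the following.

- Over a class of rank at most $r$, every sentence is equivalent to one of alternation depth at most $2r+1$ (Theorem 5.1). The graphs may have any cardinality. The collapse of [12] and the alternating-automata collapses of [19] are instances with $r\le1$.
- The alternation-free collapse holds over all expansions of a class iff the class has rank $0$ (Theorem 6.2). Expansions are formed by subdividing edges, duplicating vertices a bounded number of times, and taking subgraphs. For finite graphs, rank $0$ means that no subgraph has a long chain of nontrivial strongly connected components.
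- Over finite graphs of cycle rank at most $r$, depth $2r+1$ is sufficient and necessary. The hierarchy is strict over finite outerplanar graphs, and hence over graphs of treewidth two (Corollary 5.4 and Theorem 6.3). This strengthens [7].
- A fixed alternation depth suffices over all expansions of a class of finite graphs iff the class has bounded cycle rank (Theorem 6.4).
- Over BDAGs of width $w$, a parity automaton with $n$ states and $d$ colors has an equivalent weak automaton with $(nw)^{O(\log d)}$ states (Theorem 5.3). The bound in [12] is $(nw)^{O(d)}$.

The converses need some closure assumption, because transitive graphs contain tall towers and nevertheless admit the collapse. Expansions fit the classes of [12], whose width they increase only by a constant factor.

Several of our tools have predecessors. The decomposition in Lemma 3.4 adapts those of Kupferman and Vardi [17] and Zielonka [24]. Nested towers are a counterpart, for unlabeled graphs, of the register and Strahler numbers of games [18, 9], and especially of the parameterized Strahler number of Idir and Lehtinen [14]. The size bound uses universal trees in the way Daviaud, Jurdziński and Lehtinen [8] do for words. The lower bounds extract nested loops from an automaton, as in Niwiński's argument for nondeterministic automata [21]. To handle alternation, we play winning strategies on two different graphs against each other.

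Section 2 fixes notation and Section 3 introduces towers. Section 4 constructs formulas for games without tall towers. Sections 5 and 6 contain the collapse results and their converses, and Section 7 lists open questions.

## 2 Preliminaries

### 2.1 Digraphs

Digraphs may be infinite and may have loops. Walks may repeat vertices. A vertex *reaches $X$ within $Y$* iff some walk inside $Y$, possibly of length zero, leads from it to $X$. A strongly connected set, and in particular a strongly connected component (SCC), is *nontrivial* iff it contains an edge.

The *cycle rank* [10] of a finite digraph is $0$ if the digraph is acyclic. Otherwise it is the maximum, over the nontrivial SCCs $S$, of one plus the least cycle rank of $S-v$ for $v\in S$. Deleting a vertex lowers the cycle rank by at most one.

The *blow-up* $D[c]$ has vertices $(v,i)$ with $v\in D$ and $1\le i\le c$. It has an edge from $(u,i)$ to $(v,j)$ whenever $(u,v)$ is an edge of $D$. A *$c$-expansion* of $D$ is a subdivision of a subgraph of $D'[c]$, where $D'$ is a subdivision of $D$. For a class $\mathbf K$, we write $\mathrm{Exp}_c(\mathbf K)$ for the class of $c$-expansions of its members.

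### 2.2 The μ-Calculus

A *graph* consists of a digraph, called its *frame*, a source vertex, and a labeling of edges by actions and of vertices by sets of propositions. Syntax and semantics are as in [12]. Two sentences are *equivalent over* a class $\mathbf K$ of digraphs iff they agree on all graphs whose frame is in $\mathbf K$.

We use Niwiński's hierarchy. The formulas in $\Sigma_0=\Pi_0$ have no fixpoints. The class $\Sigma_{m+1}$ is the closure of $\Sigma_m\cup\Pi_m$ under $\mu$ and capture-free substitution, and $\Pi_{m+1}$ is defined likewise with $\nu$. As in [12], a formula has *alternation depth at most $m$* iff it lies in $\Delta_{m+1}:=\Sigma_{m+1}\cap\Pi_{m+1}$. Depth at most $1$ means *alternation-free*.

### 2.3 Games and Automata

Parity games are played by Eve (player $0$) and Adam (player $1$). A player who cannot move loses. Eve wins an infinite play iff the largest color seen infinitely often is even. Each player has a positional strategy that wins from that player's entire winning region [11, 24].

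We write $C_d$ and $C_{\le d}$ for the sets of positions of color $d$ and of color at most $d$. The set $\mathrm{Pre}(X)$ consists of Eve's positions with some successor in $X$ and Adam's positions with all successors in $X$.

An *automaton* has a finite set $Q$ of colored states and an initial state $q_I$. Each state $q$ has a transition $\delta(q)$, which is a constant, a literal, or one of $q'\vee q''$, $q'\wedge q''$, $\langle a\rangle q'$, $[a]q'$. In the last two cases $q$ is *modal*. The automaton is *guarded* iff every cycle of its transition graph contains a modal state. It has *index at most $m$* iff, in each SCC of the transition graph, the maximal colors of closed walks take at most $m$ values. Automata of index at most $1$ are *weak*.

The acceptance game on a graph with vertex set $V$ has positions $V\times Q$. Eve resolves disjunctions and diamonds, and Adam resolves conjunctions and boxes. Constants and literals give dead ends, won by Eve iff they are true. The *type* $\mathrm{tp}(v)$ is the set of states $q$ such that Eve wins from $(v,q)$.

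We use the following standard facts; see [3, 12, 23].

- **(F1)** Every sentence $\varphi$ is equivalent to a guarded automaton. If $\varphi$ is guarded, $O(|\varphi|)$ states suffice, and the number of colors exceeds the alternation depth by at most one.
- **(F2)** A sentence of alternation depth at most $m$ is equivalent to an automaton of index at most $m$.
- **(F3)** If a term with simultaneous fixpoints is in $\Sigma_m$ or $\Pi_m$, then each of its components is equivalent to an ordinary formula of the same class.
- **(F4)** The type of a vertex $v\in U$ is determined by the unfolding of $U$ from $v$, together with the types of the targets of the edges leaving $U$. Indeed, a play can be stopped and evaluated when it first leaves $U$.

## 3 Towers

**Definition 3.1.** Let $D$ be a digraph and $k\ge1$. We define rich sets and towers by induction on $r$.

- A set $X$ is *$(0,k)$-rich* iff every vertex of $X$ has a successor in $X$.
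- An *$(r,k)$-tower* is a sequence $X_1,\dots,X_k$ of nonempty, pairwise disjoint, $(r,k)$-rich sets, its *levels*, such that every vertex of $X_{i+1}$ reaches $X_i$ within $X_i\cup X_{i+1}$.
- A set $X$ is *$(r+1,k)$-rich* iff every vertex of $X$ reaches within $X$ the top level $X_k$ of some $(r,k)$-tower contained in $X$.

A class $\mathbf K$ has *rank at most $r$* iff for every $c$ there is a $k$ such that no $D[c]$ with $D\in\mathbf K$ contains an $(r,k)$-tower.

For example, a path of $k$ vertices with a loop at each vertex is a $(0,k)$-tower. Adding an edge from its end to its start makes it $(1,k)$-rich.

Every vertex of a rich set has a successor in that set. Rich sets and towers of a subgraph are also rich sets and towers of the whole digraph.

**Lemma 3.2.** *The $(r,k)$-rich sets are closed under unions. If $X$ is $(r,k)$-rich, then so is $Y$ in each of the following cases:*

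1. *$X\subseteq Y$, and every vertex of $Y$ reaches $X$ within $Y$;*
2. *$Y\subseteq X$, and no edge leads from $Y$ to $X\setminus Y$.*

*Proof.* Only case 2 with $r>0$ is not immediate. A vertex $v\in Y$ reaches within $X$, and hence within $Y$, the top of an $(r-1,k)$-tower $X_1,\dots,X_k$ contained in $X$. Descending walks that start in $Y$ stay in $Y$, so all sets $X_i\cap Y$ are nonempty. They are rich by induction on $r$, and thus form the required tower. ∎

In particular, every set $Y$ has a largest $(r,k)$-rich subset. We denote it by $\mathrm{core}_r(Y)$ when $k$ is fixed.

**Lemma 3.3.** *Let $M$ meet every infinite walk of $D$. Let $D|M$ be the digraph on $M$ whose edges correspond to the walks of positive length with no inner vertex in $M$. Intersection with $M$ maps nonempty $(r,k)$-rich sets and $(r,k)$-towers of $D$ to such sets and towers of $D|M$.*

*Proof.* Every vertex of a rich set starts an infinite walk inside that set, and so reaches $M$ within it. Hence each walk required by Definition 3.1 can be prolonged, inside its target set, until it ends in $M$. If the walk starts in $M$, its visits to $M$ form a walk of $D|M$. The claim follows by induction on $r$. ∎

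We use this lemma in two ways. First, let $D$ be the acceptance game of a guarded automaton with $n$ states on a graph with frame $F$, and let $M$ be the set of modal positions. Then $D|M$ is a subgraph of $F[n]$.

Second, let $D=F'[c]$ for a subdivision $F'$ of $F$, and let $M$ consist of the copies of the original vertices. Then $D|M$ is a subgraph of $F[c]$. Since $F[c][n]=F[cn]$, it follows that $\mathrm{Exp}_c(\mathbf K)$ has rank at most $r$ whenever $\mathbf K$ does.

**Lemma 3.4.** *Let $Y$ and $F$ be sets of vertices such that no walk inside $Y$ visits $F$ infinitely often. Define*
$$Y_0=\mathrm{core}_r(Y),\qquad B_i=\{v\in Y_i\mid v\text{ does not reach }F\text{ within }Y_i\},\qquad Y_{i+1}=\mathrm{core}_r(Y_i\setminus B_i).$$
*If $Y_i\neq\emptyset$, then $B_i$ is nonempty and $(r,k)$-rich. If $Y$ contains no $(r,k)$-tower, then $Y_{k-1}=\emptyset$.*

*Proof.* Every $v\in Y_i$ reaches $B_i$ within $Y_i$. Otherwise all vertices that $v$ reaches within $Y_i$ would reach $F$ within $Y_i$. As they all have successors in $Y_i$, some walk would visit $F$ infinitely often. Moreover, no edge leads from $B_i$ to $Y_i\setminus B_i$. The first claim now follows from Lemma 3.2(2).

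Suppose that $Y_{k-1}\ne\emptyset$, and put $T_i=Y_i\setminus Y_{i+1}\supseteq B_i$. We show that $T_0,\dots,T_{k-1}$ is a tower.

If $v\in Y_i$ has a successor in $Y_{i+1}$, then $v\notin B_i$, and Lemma 3.2(1) gives $v\in Y_{i+1}$. So no edge leads from $T_i$ to $Y_{i+1}$. Hence $T_i$ is rich, and each of its vertices reaches $B_i$ within $T_i$.

Now let $v\in T_{i+1}$. It reaches some $u\in B_{i+1}$ within $T_{i+1}$. Since $u\notin B_i$, a walk inside $Y_i$ leads from $u$ to $F$. This walk must leave $Y_{i+1}$, and it stays in $B_{i+1}$ until it does. Its first vertex outside $Y_{i+1}$ lies in $T_i$. ∎

## 4 From Parity Games to Formulas

We first build operators that are sound in every game and miss only a rich part of Eve's winning region. We then compute the whole region by boundedly many applications of them. Fix $k\ge1$.

### 4.1 Approximations

In a parity game, we define operators on sets of positions for even $d\ge0$. Let
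$$\Lambda_{0,d}(X)=\mu Z.\;X\cup(C_{\le d}\cap\mathrm{Pre}(Z)).$$
For $r\ge1$, let $\Theta_{r,-2}(X)=X$ and
$$\Theta_{r,d}(X)=\nu U.\;X_{k-1},\qquad \Lambda_{r,d}(X)=\mu Z.\;X\cup\Theta_{r,d}(Z),$$
where
$$X_0=\Lambda_{r-1,d}\big(X\cup(C_d\cap\mathrm{Pre}(U))\big),\qquad X_{i+1}=\Lambda_{r-1,d}\big(\Theta_{r,d-2}(X_i)\big).$$
These operators are monotone, and their values contain their arguments. By induction, $\Theta_{r,d}$ is a $\Pi_{2r}$ term and $\Lambda_{r,d}$ is a $\Sigma_{2r+1}$ term, whatever the value of $d$.

Let $W$ be Eve's winning region, and fix a positional winning strategy on it. Let $H$ be the digraph on $W$ formed by the moves consistent with this strategy. Cores and towers in the next lemma refer to $H$. A pair $(Y,X)$ is *$d$-admissible* iff $Y\subseteq W\cap C_{\le d}$ and all $H$-successors of vertices in $Y$ lie in $Y\cup X$.

**Lemma 4.1.** *If $X\subseteq W$, then $\Lambda_{r,d}(X)\subseteq W$. Furthermore, for every $d$-admissible pair $(Y,X)$:*

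- *(a) $Y\setminus\mathrm{core}_r(Y)\subseteq\Lambda_{r,d}(X)$;*
- *(b) if $r\ge1$ and $Y$ contains no $(r-1,k)$-tower, then $Y\subseteq\Theta_{r,d}(X)$.*

*Proof.* Let $S_d(X)$ be the set of positions from which Eve can ensure two things: the play reaches $X$ or is won by her, and it sees no color above $d$ before reaching $X$. The operator $S_d$ is monotone and idempotent. The set $S_d(X)$ contains $X$, $S_{d-2}(X)$, and $C_{\le d}\cap\mathrm{Pre}(X)$.

If $U\subseteq S_d(X\cup(C_d\cap\mathrm{Pre}(U)))$, then $U\subseteq S_d(X)$. Indeed, Eve restarts her strategy after each move from $C_d\cap\mathrm{Pre}(U)$ into $U$, and a play with infinitely many restarts has maximal color $d$. By induction on the terms, $\Theta_{r,d}(X)$ and $\Lambda_{r,d}(X)$ are therefore contained in $S_d(X)$. This proves the first claim.

For the rest, note that a vertex of $W$ belongs to $\mathrm{Pre}(Z)$ if all its $H$-successors belong to $Z$. We use induction on $r$.

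*Claim (a) for $r=0$.* Let $Z=\Lambda_{0,d}(X)$. Every vertex of $Y\setminus Z$ has an $H$-successor outside $Z$. As $X\subseteq Z$, this successor is in $Y\setminus Z$. So $Y\setminus Z$ is $(0,k)$-rich.

*Claim (b) for $r$, from (a) for $r-1$.* We use induction on $d$. For $d=-2$, the set $Y$ is empty. For $d\ge0$, evaluate the sets $X_i$ at $U=Y\cup X$. Infinite walks of $H$ are won by Eve, so Lemma 3.4 applies to $Y\setminus C_d$ with $F=C_{d-1}$ and parameter $r-1$. It yields sets $Y_i$ and $B_i$ with $Y_{k-1}=\emptyset$. We show that
$$U\setminus Y_i\subseteq X_i. \tag{1}$$

The set $X'=X\cup(C_d\cap\mathrm{Pre}(U))$ contains $Y\cap C_d$. Hence $(Y\setminus C_d,X')$ is $d$-admissible, and (a) gives (1) for $i=0$.

Assume (1) for $i$. The colors in $B_i$ are at most $d-2$, and the successors of $B_i$ lie in $B_i$ or in $U\setminus Y_i$. So $(B_i,X_i)$ is $(d-2)$-admissible. By induction, $X''=\Theta_{r,d-2}(X_i)$ contains $B_i\cup X_i$. Then $(Y_i\setminus B_i,X'')$ is $d$-admissible, and (a) gives (1) for $i+1$.

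For $i=k-1$, inclusion (1) says that $U$ is a post-fixed point. Thus $U\subseteq\Theta_{r,d}(X)$.

*Claim (a) for $r\geq 1$, from (b) for $r$.* Let $Z=\Lambda_{r,d}(X)$ and $v\in Y\setminus Z$. Let $Y'$ be the set of vertices that $v$ reaches within $Y\setminus Z$. The pair $(Y',Z)$ is $d$-admissible. If $Y'$ contained no $(r-1,k)$-tower, we would get $v\in\Theta_{r,d}(Z)\subseteq Z$. So it contains one, and $Y\setminus Z$ is $(r,k)$-rich. ∎

### 4.2 Winning Regions

**Theorem 4.2.** *Let $\mathcal A$ be a guarded automaton with $n$ states. Suppose that no $D[n]$ with $D\in\mathbf K$ contains an $(r,k)$-tower.*

1. *Over $\mathbf K$, the automaton $\mathcal A$ is equivalent to a sentence of alternation depth at most $2r+1$.*
2. *If no such $D[n]$ has a nonempty $(r,k)$-rich set, the sentence can be chosen in $\Sigma_{2r+1}$.*
3. *If $r=0$, $k\ge2$, and $\mathcal A$ has $j$ colors, then $\mathcal A$ is equivalent over $\mathbf K$ to a weak automaton with $O(nk^j)$ states.*

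*Proof.* Let $\Gamma$ be the acceptance game on a graph with frame in $\mathbf K$. By Lemma 3.3, no subgraph of $\Gamma$ contains an $(r,k)$-tower.

We view sets of positions as $Q$-indexed tuples of vertex sets. Call such a set *definable* iff it is given by a tuple of $\Delta_{2r+2}$ sentences that does not depend on the graph. Definable sets are closed under Boolean operations. The $q$-component of $\mathrm{Pre}$ is the fixpoint-free formula $\delta(q)$.

For disjoint sets $S_0,S_1$, let $\Gamma[S_0,S_1]$ be the game in which the positions of $S_i$ become dead ends won by player $i$. Let $\mathrm{Win}(S_0,S_1)$ be Eve's winning region in it. We prove the following by induction on $d$:

> If $S_0$ and $S_1$ are definable and together contain all positions of color above $d$, then $\mathrm{Win}(S_0,S_1)$ is definable.

Part 1 is the case $S_0=S_1=\emptyset$. If $d$ is smaller than all colors, the region is $S_0$. In the induction step we may assume that $d$ is odd. Otherwise we exchange the players, shift the colors by one, and complement the result.

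Let $W=\mathrm{Win}(S_0,S_1)$. Let $\Lambda$ be the operator $\Lambda_{r,e}$ of $\Gamma[S_0,S_1]$, where $e$ is an even bound on all colors. The predecessor operator of this game is $Z\mapsto S_0\cup(\mathrm{Pre}(Z)\setminus S_1)$. So $\Lambda$ is a $\Sigma_{2r+1}$ term with definable parameters, and by (F3) it preserves definability. Put
$$R_0=\Lambda(\emptyset),\qquad R_i'=\mathrm{Win}\big(R_i,\,(S_1\cup C_d)\setminus R_i\big),\qquad R_{i+1}=\Lambda(R_i').$$
These sets increase with $i$. Dead ends belong to no rich set, so Lemma 4.1(a) for the pair $(W,\emptyset)$ gives $S_0\subseteq R_0$. Hence the induction hypothesis applies to $R_i'$, and all $R_i$ are definable. We claim that $R_{k-1}=W$.

($\subseteq$) If $R_i\subseteq W$, then $R_i'\subseteq W$, since Eve can switch strategies on reaching $R_i$. By Lemma 4.1, all $R_i$ are contained in $W$.

($\supseteq$) Infinite walks in Eve's strategy digraph $H$ for $\Gamma[S_0,S_1]$ see no color above $d$. They therefore visit $C_d$ only finitely often. Apply Lemma 3.4 in $H$ with $Y=W$ and $F=C_d$. As $Y_{k-1}=\emptyset$, it suffices to show that $W\setminus Y_i\subseteq R_i$.

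For $i=0$ this is Lemma 4.1(a). Assume it for $i$. A play that starts in $B_i$ and follows Eve's strategy stays in $B_i$ until it enters $R_i$. While in $B_i$ it avoids $S_1\cup C_d$, and Eve wins it if it stays there. Thus $B_i\subseteq R_i'$. The pair $(Y_i\setminus B_i,R_i')$ is therefore $e$-admissible, and Lemma 4.1(a) gives $W\setminus Y_{i+1}\subseteq R_{i+1}$. This proves part 1.

In part 2, all cores are empty by Lemma 3.3. The winning region of $\Gamma$ is then $\Lambda_{r,e}(\emptyset)$.

For part 3, let $a_j$ be the number of applications of $\Lambda$ needed for $j$ colors. Then $a_0=0$ and $a_j\le k+(k-1)a_{j-1}$, so $a_j\le k^j$. For $r=0$, each application is a least fixpoint system of size $O(n)$ over earlier sets and their complements. These systems and their duals form a weak automaton. ∎

## 5 Collapse Results

Applying (F1) and Theorem 4.2 to a sentence and to its negation gives our main theorem.

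**Theorem 5.1.** *Let $\mathbf K$ have rank at most $r$. Every sentence is equivalent over $\mathbf K$ to a sentence of alternation depth at most $2r+1$. In particular, the hierarchy collapses to the alternation-free fragment over every class of rank $0$.*

*Suppose moreover that for every $c$ there is a $k$ such that no $D[c]$ with $D\in\mathbf K$ has a nonempty $(r,k)$-rich set. Then every sentence has equivalents over $\mathbf K$ both in $\Sigma_{2r+1}$ and in $\Pi_{2r+1}$.*

We first recover the known cases and then turn to new ones.

### Bottlenecks and Trees

A BDAG of width at most $w$ has vertex sets $N_0,N_1,\dots$ of size at most $w$ such that every infinite walk meets almost all of them [12]. Hence its blow-up $D[c]$ has at most $cw$ pairwise disjoint infinite walks. The same holds for a finite digraph with a feedback vertex set of size $w$.

A tree has *Cantor–Bendixson rank at most $\rho$* iff no infinite branch survives $\rho$ rounds of deleting the isolated branches. It is *thin* iff it has countably many infinite branches.

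**Corollary 5.2.** *BDAGs of bounded width, finite digraphs with bounded feedback vertex sets, and trees of bounded finite Cantor–Bendixson rank form classes of rank $0$. Thin trees satisfy the second hypothesis of Theorem 5.1 with $r=1$.*

*Proof.* Every level of a tower contains an infinite walk, so $k=cw+1$ works for the first two classes.

Let $T$ be a tree, and let $P_1,P_2,\dots$ be the projections of the levels of a tower in $T[c]$. A vertex of $P_i$ with $i>c$ reaches infinite paths inside each of $P_i,\dots,P_{i-c}$. These paths do not all lie on one branch, because a vertex belongs to at most $c$ projections. By induction on $j$, a branch with a tail in $P_i$ survives $j$ rounds whenever $i>cj$. So $k=c\rho+1$ works.

For the same reason, in the projection of a nonempty $(1,c+1)$-rich set, every vertex starts two different infinite paths. Such a set therefore yields uncountably many branches. ∎

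For the first two classes we can also improve the size of the translation.

**Theorem 5.3.** *Let $w\ge1$, and suppose that $D[c]$ has at most $cw$ disjoint infinite walks for all $c$ and all $D\in\mathbf K$. A guarded automaton with $n\ge2$ states and colors at most $d$, where $d\ge2$, is equivalent over $\mathbf K$ to a weak automaton with $(nw)^{O(\log d)}$ states.*

*Proof.* Assume that $d$ is even. Let $s(0)$ be the empty sequence, and let $s(m)$ be the concatenation of $s(\lfloor m/2\rfloor)$, the entry $m$, and $s(\lfloor m/2\rfloor)$. Every sequence of positive integers with sum at most $m$ is dominated termwise by a subsequence of $s(m)$. To see this, match the middle entry with the first term, if any, at which the partial sum exceeds $m/2$, and use induction on both sides.

Define $\Theta^m_d$ like $\Theta_{1,d}$, but with one round $X_{i+1}=\Lambda_{0,d}(\Theta^{m'}_{d-2}(X_i))$ for each entry $m'$ of $s(m)$ in turn. It is sound by the proof of Lemma 4.1. We claim that $Y\subseteq\Theta^m_d(X)$ whenever $(Y,X)$ is $d$-admissible and $Y$ has at most $m$ disjoint infinite walks.

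Follow the proof of Lemma 4.1(b). The nonempty sets $B_i$ are disjoint, and each contains an infinite walk. Their maximal numbers of disjoint infinite walks are thus positive and sum to at most $m$. The rounds of a dominating subsequence perform the induction steps for (1). The other rounds only enlarge the current set. This proves the claim. By Lemma 3.3, Eve's winning region is $\Theta^m_d(\emptyset)$ for $m=nw$.

Let $L=\lfloor\log_2m\rfloor$. The sequence $s(m)$ has $2^i$ entries $\lfloor m/2^i\rfloor$ for each $i\le L$. So the term has at most $m\binom{L+j}{j}\le m(j+1)^L$ occurrences of $\Theta$ at nesting depth $j\le d/2+1$.

Each $\mu$-variable $Z$ occurs only in its own subterm $C_{\le d'}\cap\mathrm{Pre}(Z)$. Hence Eve wins an infinite play on the term iff $\nu$-variables are regenerated infinitely often. The term is therefore an automaton with colors $1,2$ and $n'=(nw)^{O(\log d)}$ states. It is guarded, because its cycles project to closed walks of the given automaton. Now apply Theorem 4.2(3) with $k=n'w+1$. ∎

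### Graphs of Bounded Cycle Rank

**Corollary 5.4.** *The finite digraphs of cycle rank at most $r$ form a class of rank at most $r$. Over this class, every sentence has equivalents both in $\Sigma_{2r+1}$ and in $\Pi_{2r+1}$.*

*Proof.* We show by induction on $r$ that $D[c]$ has no nonempty $(r,c+1)$-rich set. Suppose that $X$ is one. By Lemma 3.2(2), we may pass to a terminal SCC of $X$. Then $X$ projects into a nontrivial SCC $S$ of $D$, which is impossible for $r=0$.

For $r>0$, choose $v\in S$ such that $S-v$ has cycle rank below $r$. The set $X$ contains an $(r-1,c+1)$-tower. One of its levels avoids the $c$ copies of $v$, contrary to the induction hypothesis for $S-v$. ∎

### Graphs without Long Chains of Cycles

For finite digraphs, rank $0$ can be described without blow-ups. The *chain number* of $D$ is the largest number of nontrivial SCCs of a subgraph that lie on one walk of that subgraph.

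We need the directed grid theorem [16], combined with the bramble bound for directed treewidth [22]:

> For every $g$ there is a $b$ with the following property. If a finite digraph does not have the cylindrical grid of order $g$ as a butterfly minor, then every family of pairwise intersecting strongly connected sets in it is met by a set of at most $b$ vertices.

The cylindrical grid consists of $g$ concentric directed cycles, crossed by $2g$ paths that run alternately inwards and outwards. Butterfly minors arise from subgraphs by contracting edges that are the only edge leaving their tail or the only edge entering their head.

Call every nontrivial strongly connected set *$1$-split*. Call it *$(t+1)$-split* iff it contains two disjoint $t$-split sets; it is then also $t$-split. Part (a) below follows the first step in the work of Hatzel, Kwon, Lee and Wiederrecht [13].

**Lemma 5.5.**

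- *(a) For each $t$, the finite digraphs without a $t$-split set have bounded cycle rank.*
- *(b) Let $S$ be $(s+l-1)$-split and $v\in S$. There are disjoint sets $X_l,\dots,X_1\subseteq S$, $s$-split sets $S_i\subseteq X_i$, and a walk from $v$ that runs inside $X_l,\dots,X_1$ in this order and meets every $S_i$.*

*Proof.* (a) The grid of order $2^t$ is $t$-split, since any run of consecutive cycles is strongly connected. Undoing a butterfly contraction lifts strongly connected sets to strongly connected sets, preserving inclusion and disjointness. So our digraphs exclude this grid. Let $b$ be the corresponding bound.

We show that an induced subgraph without an $(s+1)$-split set has cycle rank at most $sb$. For $s=0$ it is acyclic. For $s>0$, the $s$-split subsets of any one SCC intersect pairwise. Deleting at most $b$ vertices of that SCC destroys them all, and the induction hypothesis applies.

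(b) For $l=1$, take $X_1=S_1=S$. Otherwise let $S',S''\subseteq S$ be disjoint and $(s+l-2)$-split. Take a shortest path in $S$ from $v$ to $S'\cup S''$, and assume that it ends in $S'$. Take also a shortest path in $S$ from $S'$ to $S''$, with last vertex $u$. Let $S_l=S'$, and let $X_l$ consist of $S'$ and both paths, without $u$. This set avoids $S''$. Continue inductively in $S''$ from $u$. ∎

**Theorem 5.6.** *A class of finite digraphs has rank $0$ iff its chain number is bounded.*

*Proof.* ($\Rightarrow$) Suppose that a walk meets $k$ nontrivial SCCs of a subgraph containing it. Add to each of them the trivial SCCs that immediately precede it on the walk. This gives a $(0,k)$-tower.

($\Leftarrow$) Let $h\ge1$ bound the chain number. Take the walk of Lemma 5.5(b) for $s=1$, and let it go around a cycle in each $S_i$. Its edges form a subgraph with at least $l$ nontrivial SCCs. So there is no $(h+1)$-split set, and by Lemma 5.5(a) the cycle rank is bounded.

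A *$c$-chain of length $m$* is a walk divided into $m$ consecutive segments, each containing a cycle, such that no vertex lies in more than $c$ segments. A $(0,m)$-tower in the finite digraph $D[c]$ yields such a chain in $D$. To obtain it, walk inside each level until a vertex repeats, descend to the next level, and finally project to $D$.

It now suffices to show that cycle rank at most $r$ implies $m<M_r:=(h(c+1))^r$. This is clear for $r=0$. Let $r>0$. The walk meets at most $h$ nontrivial SCCs, and it visits each during one interval. For such an SCC $S$, the segments with a cycle in $S$ are consecutive, and their parts inside $S$ form a $c$-chain.

Choose $v$ such that $S-v$ has cycle rank below $r$. At most $c$ of these parts contain $v$. The others form at most $c+1$ many $c$-chains in $S-v$. Hence
$$m\le h\big(c+(c+1)(M_{r-1}-1)\big)<M_r.\qquad∎$$

For example, join a hub in both directions to any number of disjoint cycles. These digraphs have chain number at most $3$, so the alternation-free collapse holds over them. Their feedback vertex sets are unbounded, and their unfoldings are not thin.

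## 6 Non-Collapse Results

In this section there is a single action. A *$j$-vertex* is a vertex labeled with the proposition $p_j$ only. We regard it as a game position of color $j$, owned by Adam if $j$ is even and by Eve if $j$ is odd. Thus, for $i\in\{0,1\}$, an $i$-vertex without successors is won by player $i$.

On graphs made of $j$-vertices with $j\le m$, Eve's winning region is defined by the usual game sentence [11]
$$\omega_m=\eta X_m\cdots\mu X_1.\,\nu X_0.\;\bigvee_{j\text{ even}}(p_j\wedge\Box X_j)\vee\bigvee_{j\text{ odd}}(p_j\wedge\Diamond X_j),$$
in which $X_j$ is bound by $\nu$ for even $j$ and by $\mu$ for odd $j$. Its alternation depth is at most $m+1$. The game for $m=1$ is, up to duality, the one used in [6].

### 6.1 Twin Walks

Fix an automaton $\mathcal A$ with $n$ states. Let $N=(4^n)!$, so that $f^N$ is idempotent for every map $f$ from a set of at most $4^n$ elements to itself.

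Two walks $x_0\dots x_l$ and $y_0\dots y_l$ are *twins* iff the following hold for all $t<l$:

- $x_t$ and $y_t$ have the same label;
- every successor of $x_t$ other than $x_{t+1}$ has the type of some successor of $y_t$;
- every successor of $y_t$ other than $y_{t+1}$ has the type of some successor of $x_t$.

We call the first walk *side $0$* and the second *side $1$*. All twins are *$(a,a-1)$-nested*. For $j\ge a$, twins are *$(a,j)$-nested* iff side $j\bmod2$ is at one and the same vertex at $n+1$ times, and an $(a,j-1)$-nested stretch lies between any two consecutive ones.

**Lemma 6.1.** *Suppose that twins start in vertices with $q_I\in\mathrm{tp}(x_0)\setminus\mathrm{tp}(y_0)$. For $m\ge1$, the index of $\mathcal A$ exceeds $m$ in each of the following cases:*

1. *the twins are $(0,m)$-nested;*
2. *they contain $n$ non-overlapping stretches, each of which contains both a $(0,m-1)$-nested and a $(1,m)$-nested stretch.*

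*Proof.* Fix positional winning strategies $\sigma$ for Eve and $\tau$ for Adam. We construct a $\sigma$-play along side $0$ and a $\tau$-play along side $1$ with the same sequence of states.

Let the current state be $q\in\mathrm{tp}(x_t)\setminus\mathrm{tp}(y_t)$, with $t<l$. The labels agree, so $\delta(q)$ is neither a constant nor a literal. At a disjunction, both plays follow the choice of $\sigma$ at $(x_t,q)$. At a conjunction, both follow the choice of $\tau$ at $(y_t,q)$. The new state again lies in $\mathrm{tp}(x_t)\setminus\mathrm{tp}(y_t)$. This cannot continue forever, as both players would then win with the same sequence of colors.

So we arrive at a modal state. If its transition is $\Diamond q'$, then $\sigma$ picks a successor of $x_t$ whose type contains $q'$. No successor of $y_t$ has such a type. Hence $\sigma$ picks $x_{t+1}$, and we let the other play move to $y_{t+1}$. The case $\Box q'$ is symmetric.

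Let $q_t$ be the state on arrival at $x_t$ and $y_t$, and suppose that $q_s=q_t$ with $s<t$. If $x_s=x_t$, the $\sigma$-play has closed a cycle, so the maximal color in between is even. If $y_s=y_t$, it is odd.

In an $(a,j)$-nested stretch, two of the $n+1$ distinguished times carry the same state. They delimit a closed walk of $\mathcal A$ whose maximal color has the parity of $j$, and they enclose an $(a,j-1)$-nested stretch. By induction we obtain nested closed walks with maximal colors $e_a<\dots<e_j$, where $e_i\equiv i\pmod 2$. This settles case 1.

In case 2, the sequence of states changes its SCC at most $n-1$ times. So one of the $n$ stretches stays in a single SCC. That SCC has two increasing sequences of $m$ maximal colors, one starting with an even color and one with an odd color. Together they contain more than $m$ values. ∎

### 6.2 The Alternation-Free Fragment

**Theorem 6.2.** *For every class $\mathbf K$ of digraphs, the following are equivalent.*

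1. *$\mathbf K$ has rank $0$.*
2. *For all $c$, every sentence is equivalent over $\mathrm{Exp}_c(\mathbf K)$ to an alternation-free sentence.*
3. *For all $c$, the sentence $\omega_1$ is equivalent over $\mathrm{Exp}_c(\mathbf K)$ to an alternation-free sentence.*

*If the members of $\mathbf K$ are finite, these conditions hold iff $\mathbf K$ has bounded chain number.*

*Proof.* Expansions preserve rank $0$, so Theorem 5.1 shows that 1 implies 2. Clearly 2 implies 3, and the last sentence follows from Theorem 5.6.

Suppose that 1 fails. Then for some $c$, the digraphs $D[c]$ with $D\in\mathbf K$ contain $(0,k)$-towers for all $k$. Assume that a weak automaton $\mathcal A$ with $n$ states is equivalent to $\omega_1$ over $\mathrm{Exp}_{4c^2}(\mathbf K)$. We first find a finite graph on which $\mathcal A$ errs, and then reproduce the error in an expansion.

*The finite graph.* Let $a_0$ be a $0$-vertex and $b_0$ a $1$-vertex, both without successors. For $j=1,\dots,2n$, add the following.

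- A cycle of length $N$ through a marked vertex $a_j$.
- A path of length $(n+1)N$ from a vertex $b_j$ to $a_j$, with marked vertices at positions $0,N,\dots,nN$.
- A side path of length $2N$ from each marked vertex. The one from the last mark on the path from $b_j$ leads to $a_{j-1}$. All others lead to $b_{j-1}$.

The marked vertices of stage $j$ are $(j\bmod2)$-vertices. All other new vertices are $0$-vertices.

By induction, player $j\bmod2$ wins from $a_j$, because the opponent can only stay on the cycle or leave to $b_{j-1}$. The opponent wins from $b_j$ by moving to $a_{j-1}$.

Now walk $n$ times around the cycle from $a_j$ and leave to $b_{j-1}$. At the same time, walk from $b_j$ to the last mark and leave to $a_{j-1}$. These walks are twins, since the successors not taken have isomorphic unfoldings. Concatenate them, starting from $(a_{2n},b_{2n})$. The stages are alternately $(0,0)$-nested and $(1,1)$-nested. By Lemma 6.1(2), $\mathcal A$ errs at $a_{2n}$ or at $b_{2n}$.

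*The expansion.* Take a tower $V_0,\dots,V_{2n}$ in some $D[c]$. For $v\in V_j$ with $j\ge1$, choose a successor $s(v)\in V_j$. Let $e(v)$ be the next vertex on a shortest path from $v$ to $V_{j-1}$ within $V_j\cup V_{j-1}$. Put $\ell=(n+1)N$.

Create vertices $a_v,b_v$ for every $v$ in the tower. For $v\in V_0$, they are copies of $a_0,b_0$. For $v\in V_j$ with $j\ge1$ and for $z\in\{a,b\}$, add a vertex $z'_v$ and three paths:

- a *spine* of length $\ell$ from $z_v$ to $a_{s(v)}$;
- a *link* of length $\ell$ from $z'_v$, ending in $z'_{e(v)}$ if $e(v)\in V_j$ and in $z_{e(v)}$ otherwise;
- a *$z$-feeder*, with vertices at positions $1,\dots,\ell$, the last of which is $z'_{s(v)}$. If $e(v)=s(v)$, the feeder is taken to be part of the link.

Mark the positions $0,N,\dots,nN$ of both spines. The mark at position $iN$ gets an edge to position $iN+1$ of the $b$-feeder, except that the last mark on the spine from $b_v$ uses the $a$-feeder. Label the vertices as before.

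At most four paths run along each edge of the tower. So the frame is a subgraph of $E[4]$, where $E$ arises from $D[c]$ by subdividing every edge into $\ell$ edges. It is therefore a $4c^2$-expansion of $D$.

We claim that $\mathrm{tp}(z_v)=\mathrm{tp}(z_j)$ for $v\in V_j$, and we use induction on $j$. Both unfoldings consist of an infinite path with a side path at every $N$-th vertex. Corresponding side paths end in vertices of the same type, by the induction hypothesis. Their lengths are multiples of $N$ and at least $2N$.

By (F4), the type of a $0$-vertex with a single successor is a function $f$ of the type of that successor. We have $f^{iN-1}=f^{2N-1}$ for all $i\ge2$. So corresponding side paths also begin, after the mark, with vertices of the same type. The claim follows from (F4).

The winner at $z_v$ is that at $z_j$, by the same induction as in the finite graph. Hence $\mathcal A$ errs on a member of $\mathrm{Exp}_{4c^2}(\mathbf K)$. By (F2), condition 3 fails. ∎

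### 6.3 The Exact Level for Bounded Cycle Rank

A digraph is *outerplanar* iff its underlying undirected graph is.

**Theorem 6.3.** *Let $m\ge1$. Over the finite outerplanar digraphs of cycle rank at most $\lceil m/2\rceil$, the sentence $\omega_m$ is not equivalent to any sentence of alternation depth at most $m$.*

*Proof.* Let $\mathbf C$ be the class of graphs with such a frame that consist of $j$-vertices with $j\le m$. Let $\mathcal A$ have $n$ states and agree with $\omega_m$ on $\mathbf C$. By (F2), it suffices to show that its index exceeds $m$.

For $i,a\in\{0,1\}$, we define fragments $F^i_{a,j}$, each a directed path with additional back edges. The fragment $F^i_{a,a-1}$ is empty. For $j\ge a$, a *block* is a copy of $F^i_{a,j-1}$ followed by a $j$-vertex.

- If $j\equiv i\pmod2$, then $F^i_{a,j}$ is one block with a back edge from its last vertex to its first.
- Otherwise, $F^i_{a,j}$ consists of $n+1$ blocks in series.

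Let $P^i$ be the series composition of $n$ copies of $F^i_{0,m-1}F^i_{1,m}$, followed by an $i$-vertex without successors. Back edges do not cross, so $P^i$ is outerplanar. Only the steps with $j\equiv i$ can raise the cycle rank, each by at most one. Thus $P^i\in\mathbf C$.

There are finitely many types. So we can choose a finite set $R^i$ of graphs in $\mathbf C$ won by player $i$, whose sources realize all types of sources of such graphs. Obtain $G^0$ and $G^1$ from $P^0$ and $P^1$ as follows. Give every $j$-vertex, except the final dead end, edges to the sources of fresh copies of all members of $R^{j\bmod2}$. The new edges are bridges. Hence $G^0$ and $G^1$ belong to $\mathbf C$ for every choice of source.

Player $i$ wins in $G^i$ from every vertex of $P^i$ by always moving forward. Indeed, the opponent can leave $P^i$ only into a member of $R^i$, and the final dead end is won by player $i$. Consider an infinite play inside $P^i$, and the rightmost vertex that it visits infinitely often. This vertex has a back edge, so it ends a fragment $F^i_{a,j}$ with $j\equiv i$. The play eventually stays in that fragment, whose largest color is $j$.

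Define a traversal of each fragment recursively. It passes through $n+1$ blocks, using the back edge if there is only one block. The resulting walks through $P^0$ and $P^1$ carry the same sequence of labels. We check that they are twins.

Suppose that they are at $j$-vertices $x$ and $y$, with $j$ even. Then $y$ has no back edge. Its unused successors are the sources of copies of the members of $R^0$, and $x$ has such successors too. Conversely, every successor of $x$ is won by Eve and is the source of a graph in $\mathbf C$. Its type is therefore realized in $R^0$, and hence by a successor of $y$. The case of odd $j$ is symmetric.

By induction, the simultaneous traversals of $F^0_{a,j}$ and $F^1_{a,j}$ are $(a,j)$-nested, since side $j\bmod2$ starts all $n+1$ blocks at the same vertex. As $\mathcal A$ accepts $G^0$ and rejects $G^1$, Lemma 6.1(2) applies. ∎

For $r\ge1$, take $m=2r$. With Corollary 5.4, this shows that the hierarchy over finite digraphs of cycle rank at most $r$ ends exactly at depth $2r+1$. The same holds for $r=0$, because reachability on finite paths is not definable without fixpoints. So the bound of Theorem 5.1 is optimal for every $r$. Letting $m$ vary shows that the hierarchy is strict over finite outerplanar graphs.

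### 6.4 Unbounded Cycle Rank

The previous proof attaches arbitrary members of the class to a graph, and expansions do not allow this. For a general class we use periodicity of types instead.

**Theorem 6.4.** *Let $\mathbf K$ be a class of finite digraphs. The following are equivalent.*

1. *$\mathbf K$ has bounded cycle rank.*
2. *There is an $m$ such that, for all $c$, every sentence is equivalent over $\mathrm{Exp}_c(\mathbf K)$ to a sentence of alternation depth at most $m$.*

*Proof.* Since expansions preserve rank bounds, Corollary 5.4 and Theorem 5.1 show that 1 implies 2.

Let the cycle rank be unbounded and let $m\geq 1$. Suppose that $\mathcal A$ has $n$ states and agrees with $\omega_m$ over $\mathrm{Exp}_{7m+11}(\mathbf K)$. We show that its index exceeds $m$. Put $L=(n+2)N+1$.

*Gadgets.* A gadget $J_j$ has two *lanes*. Lane $i\in\{0,1\}$ is a path from entry $i$ to exit edge $i$. In $J_{-1}$, each lane is a single $0$-vertex.

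The gadget $J_j$ contains copies $B_L,\dots,B_1$ of $J_{j-1}$. Exit $i$ of $B_t$ leads to a new $j$-vertex $z^i_t$. The forward edge of $z^i_t$ leads to entry $i$ of $B_{t-1}$; for $t=1$ it is exit $i$ of $J_j$. Every $z^i_t$ also has an edge to the vertex $\lambda$, defined as entry $j\bmod2$ of $B_{2N}$. The entries of $J_j$ are those of $B_L$.

Let $J$ be $J_m$ with exit $i$ leading to an $i$-vertex without successors. Player $i$ wins from entry $i$ by always moving forward. The opponent's moves stay on lane $i$, and infinite plays are treated as in the proof of Theorem 6.3.

*Twins.* Take two copies of $J_j$ in $J$, possibly equal, whose corresponding exits lead to vertices of equal type. We claim that there are $(0,j)$-nested twins such that side $0$ traverses lane $0$ of the first copy and side $1$ traverses lane $1$ of the second.

This is clear for $j=-1$. Let $j\ge0$. By (F4), corresponding vertices of the two copies have equal types. Also by (F4), the pair of types at the entries of $B_t$ is $\Psi^t(\theta)$. Here $\theta$ is the pair of types at the exits, and $\Psi$ is a map that depends on $\mathrm{tp}(\lambda)$ but not on $t$. For $t\ge N$, this pair has period $N$.

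Let side $j\bmod2$ pass through $B_L$, then $n+1$ times through $B_{2N},\dots,B_{N+1}$, and then through $B_N,\dots,B_1$. Let the other side pass straight through $B_L,\dots,B_1$. The indices of simultaneously visited copies are equal, or they are congruent modulo $N$ and both exceed $N$. So the induction hypothesis provides twins through each such pair of copies.

It remains to check the vertices $z^i_t$. There, an unused successor is either $\lambda$, or entry $j\bmod2$ of $B_{L-1}$ or of $B_N$. All of these have the type of $\lambda$, and both sides have a successor of that type. Finally, side $j\bmod2$ visits $\lambda$ a total of $n+1$ times. This proves the claim.

The same proof works if every edge of $J$ is replaced by a path of one common length whose inner vertices are $0$-vertices. By Lemma 6.1(1), it suffices to find such a uniform subdivision of $J$, up to unfolding, in $\mathrm{Exp}_{7m+11}(\mathbf K)$.

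*Embedding.* A *$c$-drawing* of a digraph in $D$ assigns to each vertex $z$ a vertex $\pi(z)$ of $D$ and a set $U_z\ni\pi(z)$, subject to three conditions:

- every vertex of $U_z$ reaches $\pi(z)$ within $U_z$;
- for every edge $(y,z)$, the vertex $\pi(y)$ has a successor in $U_z$;
- no vertex of $D$ lies in more than $c$ of the sets $U_z$.

We show that $J_j$, without its exits, has a $(7j+9)$-drawing inside every $t$-split set $S$, provided $t$ is large enough. This is clear for $j=-1$.

For $j\ge0$, use Lemma 5.5(b) with $l=L$, and draw each $B_i$ inside $S_i$. Place $z_i^0$ and $z_i^1$ in $S_i$, each with the set $S_i$. For $i<L$, enlarge the set of each entry of $B_i$ to all vertices that reach its image within $X_{i+1}\cup X_i$. The enlarged set contains $S_{i+1}$. Finally, enlarge $U_\lambda$ to $S$. The number of sets containing a given vertex grows by at most $2+4+1$.

By Lemma 5.5(a), some $D\in\mathbf K$ contains a suitable $S$. Giving the two dead ends the set $S$ yields a $(7m+11)$-drawing of $J$.

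Now form a subgraph of $D[7m+11]$ on the pairs $(v,z)$ with $v\in U_z$. Identify $z$ with $(\pi(z),z)$. Every other pair $(v,z)$ is a $0$-vertex with one successor, which lies on a shortest path to $\pi(z)$ within $U_z$. For each edge $(y,z)$ of $J$, give $y$ an edge to a pair $(v,z)$, where $v\in U_z$ is a successor of $\pi(y)$.

Each edge of $J$ is now represented by a path whose first edge belongs to no other such path. Subdivide these first edges so that all the paths have the same length. The result is the required expansion. ∎

## 7 Conclusion and Future Work

Excluding tall towers nested to depth $r$ bounds the alternation depth by $2r+1$, and this bound cannot be improved for any $r$. Once expansions are taken into account, rank $0$ characterizes the alternation-free collapse. For finite graphs, bounded cycle rank characterizes the collapse to a fixed level. This answers the question of [12] for collapses that persist under expansions.

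Three questions remain open. We have not shown that every individual class of rank $r\ge1$ needs depth exactly $2r+1$ over its expansions. We do not know whether blow-ups can be dropped from the definition of rank $0$ for infinite digraphs, as they can for finite ones. Finally, towers do not account for collapses that expansions destroy, such as the one over transitive graphs.

## References

1. L. Alberucci, A. Facchini. The modal μ-calculus hierarchy over restricted classes of transition systems. *J. Symb. Log.* 74, 2009.
2. A. Arnold. The μ-calculus alternation-depth hierarchy is strict on binary trees. *RAIRO Theor. Inform. Appl.* 33, 1999.
3. A. Arnold, D. Niwiński. *Rudiments of μ-Calculus*. North-Holland, 2001.
4. M. Bojańczyk, T. Idziaszek, M. Skrzypczak. Regular languages of thin trees. STACS 2013.
5. J. Bradfield. The modal mu-calculus alternation hierarchy is strict. *Theor. Comput. Sci.* 195, 1998.
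6. G. D'Agostino, G. Lenzi. On modal μ-calculus over finite graphs with bounded strongly connected components. GandALF 2010.
7. G. D'Agostino, G. Lenzi. The μ-calculus alternation depth hierarchy is infinite over finite planar graphs. *Theor. Comput. Sci.*, 2018.
8. L. Daviaud, M. Jurdziński, K. Lehtinen. Alternating weak automata from universal trees. CONCUR 2019.
9. L. Daviaud, M. Jurdziński, K. S. Thejaswini. The Strahler number of a parity game. ICALP 2020.
10. L. C. Eggan. Transition graphs and the star-height of regular events. *Michigan Math. J.* 10, 1963.
11. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
12. J. Gutierrez, F. Klaedtke, M. Lange. The μ-calculus alternation hierarchy collapses over structures with restricted connectivity. GandALF 2012, arXiv:1210.2455; *Theor. Comput. Sci.* 560, 2014.
13. M. Hatzel, O. Kwon, M. Lee, S. Wiederrecht. Unavoidable butterfly minors in digraphs of large cycle rank. arXiv:2507.11814, 2025.
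14. O. Idir, K. Lehtinen. Using games and universal trees to characterise the nondeterministic index of tree languages. ICALP 2025.
15. R. Kaivola. Axiomatising linear time mu-calculus. CONCUR 1995.
16. K. Kawarabayashi, S. Kreutzer. The directed grid theorem. STOC 2015.
17. O. Kupferman, M. Y. Vardi. Weak alternating automata are not that weak. *ACM Trans. Comput. Log.* 2, 2001.
18. K. Lehtinen. A modal μ perspective on solving parity games in quasi-polynomial time. LICS 2018.
19. K. Lehtinen, N. Lhote. A collapse of the parity index hierarchy of tree automata, based on Cantor–Bendixson ranks. ICALP 2025.
20. R. Mateescu. Local model-checking of modal mu-calculus on acyclic labeled transition systems. TACAS 2002.
21. D. Niwiński. On fixed-point clones. ICALP 1986.
22. B. Reed. Introducing directed tree width. *Electron. Notes Discrete Math.* 3, 1999.
23. T. Wilke. Alternating tree automata, parity games, and modal μ-calculus. *Bull. Belg. Math. Soc.* 8, 2001.
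24. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theor. Comput. Sci.* 200, 1998.
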